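\documentclass{svjour3}
\smartqed
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\begin{document}

\title{$N$-breather and general solutions for the class I infinitely extended nonlinear Schr\"odinger equation and their limits of existence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give the $N$-breather solution of the class I infinitely extended nonlinear Schr\"odinger equation for every $N$, with all its degenerate and rogue wave limits. We find the necessary and sufficient condition on the coefficients $\alpha_n$ under which it satisfies the infinite equation. We then describe all solutions whose spectrum lies strictly inside the disc of convergence of the dispersion series. When this disc contains the spectrum of the background, they are all limits of $N$-breathers. Finally, we allow the dispersion series to diverge. If $(|\alpha_n|/n!)^{1/n}\to\gamma$, the supremum of the amplitudes of all solutions is exactly $1/(2\gamma)$, so nonzero solutions exist precisely when $\gamma<\infty$. The extremal profile is the rogue wave of infinite order.
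\end{abstract}

\section{Introduction}

Envelopes of water waves and of light pulses in fibres obey, to leading order, the nonlinear Schr\"odinger equation (NLSE). Short or steep pulses call for further dispersive and nonlinear terms. Integrability survives if these terms are taken from the hierarchy of the NLSE itself, each with a free real coefficient $\alpha_n$. Keeping all of them gives the class I infinitely extended NLSE \cite{Ked,Ank16}.

Solitons, first-order breathers and low-order rogue waves of this equation were found in \cite{Ank16,Ank17}. Crabb and Akhmediev \cite{CA} obtained the 2-breather solution and its limits. They asked whether the functions $B_m$ and $v_m$ describing its two components serve for any number of components. Convergence of the infinite series was assumed there on physical grounds.

Much more is known about finite sums of flows. Darboux transformations give breathers and rogue waves of any order \cite{GLL,CMH}, and such solutions extend to the hierarchy \cite{MS,SMGL}. The same holds for the rogue wave of infinite order \cite{Sul,BLiM,BJM}, whose spectrum was recently analysed in \cite{BLaM}. Global flows of finite order exist for nondecaying data \cite{Kot}. For a single flow, Domrin \cite{Dom} characterised local holomorphic solvability by the growth of formal scattering data. Loop group factorisation \cite{SW,TU,Bra} also accommodates infinitely many flows, provided that their generating series converges on a disc containing the spectrum. These results do not determine for which $\alpha_n$ the infinite equation has a given breather, or any nonzero solution, or what its other solutions are.

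In this paper, we take up these questions. Theorem~\ref{t1} gives the exact condition for the existence of every $N$-breather, including those with spectrum on the circle of convergence. It also answers the question of \cite{CA}. Theorems~\ref{t2} and~\ref{t3} describe all solutions with spectrum inside that circle and show that the $N$-breathers are dense among them. Theorem~\ref{t4} treats equations whose disc of convergence shrinks to a point, and locates the growth rate of $\alpha_n$ at which solutions cease to exist. The Darboux construction and the factorisation are classical. To our knowledge, the exact criterion, the completeness and density statements, and Theorem~\ref{t4} are new.

\section{The class I infinitely extended NLSE}

The equation is
\begin{equation}\label{eq}
i\psi_x+\alpha_2K_2-i\alpha_3K_3+\alpha_4K_4-i\alpha_5K_5+\dots=0,
\end{equation}
where $K_2=\psi_{tt}+2|\psi|^2\psi$, $K_3=\psi_{ttt}+6|\psi|^2\psi_t$, and so on. We also put $K_0=\psi$ and $K_1=\psi_t$. A \emph{solution} on an open rectangle is a function with jointly continuous $t$-derivatives of all orders for which the series, summed term by term, converges locally uniformly and (\ref{eq}) holds.

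We recall the standard generating series for the $K_n$ \cite{FNR}. Let $\sigma_3=\mathrm{diag}(1,-1)$. A \emph{datum} is a formal series
\[
R=\sigma_3+\sum_{n\ge1}R_n\lambda^{-n},\qquad
R_n=\begin{pmatrix}a_n&b_n\\ b_n^*&-a_n\end{pmatrix},\quad a_n\in\mathbb R,\qquad R^2=I.
\]
For every smooth $\psi(t)$ there is exactly one $t$-dependent datum, the \emph{resolvent} of $\psi$, such that
\[
R_t=[U,R],\qquad U=\begin{pmatrix}-i\lambda&\psi\\-\psi^*&i\lambda\end{pmatrix}.
\]
Its coefficients are differential polynomials in $\psi,\psi^*$, and
\begin{equation}\label{rec}
\partial_tb_n=-2ib_{n+1}-2\psi a_n,\qquad
\partial_ta_n=\psi b_n^*+\psi^*b_n,\qquad
b_{n+1}=i(i/2)^nK_n.
\end{equation}
Subscripts $+$ and $-$ will denote the parts of a series with nonnegative and negative powers of $\lambda$. The variation $\delta\psi=-2b_{n+1}$ induces the variation
\[
\delta R=Y_n(R):=i[(\lambda^nR)_-,R]=-i[(\lambda^nR)_+,R].
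\]
In particular, $Y_1(R)=[U,R]$.

Define the dispersion series and its radius of convergence by
\begin{equation}\label{om}
\omega(\lambda)=\sum_{n\ge2}\omega_n\lambda^n=\sum_{n\ge1}(-4\lambda^2)^n\left(\lambda\alpha_{2n+1}-\tfrac12\alpha_{2n}\right),
\qquad \frac1\rho=2\limsup|\alpha_n|^{1/n}.
\end{equation}
Then $|\omega_n|=2^{n-1}|\alpha_n|$, and (\ref{eq}) reads $\psi_x=-2\sum\omega_nb_{n+1}$. It follows that a family of data satisfying
\begin{equation}\label{lax}
R_t=Y_1(R),\qquad R_x=\sum_{n\ge2}\omega_nY_n(R),
\end{equation}
with locally uniform convergence in each coefficient, gives the solution $\psi=-ib_1$. The next lemma lets us go in the opposite direction. Throughout, $\|\cdot\|$ is the operator norm of a matrix.

\begin{lemma}\label{l1}
(a) If $|b_{n+1}|\le\varepsilon_n$ on a compact $t$-interval $J$, then $\|R_{n+1}\|\le C(\varepsilon_n+\varepsilon_{n+1})$ on $J$, with $C$ independent of $n$.

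(b) If $\psi$ is a solution and $\sum_n|\omega_n|\,\|R_{n+k}\|$ converges locally uniformly for each $k\ge1$, then (\ref{lax}) holds in each coefficient.
\end{lemma}

\begin{proof}
(a) If $\psi\equiv0$ on $J$, then $R=\sigma_3$. Otherwise choose $[t_1,t_2]\subset J$ with $\int_{t_1}^{t_2}\psi\,dt\ne0$. The second relation in (\ref{rec}) gives $a_{n+1}(t)=a_{n+1}(t_1)+O(\varepsilon_n)$ on $J$. Integrating the first then gives
\[
a_{n+1}(t_1)\int_{t_1}^{t_2}\psi\,dt=O(\varepsilon_n+\varepsilon_{n+1}).
\]
The constant depends only on $J$, $\max_J|\psi|$ and a lower bound for the modulus of the integral.

(b) By (\ref{rec}), $\partial_t^kb_{n+1}$ is a linear combination of the entries of $R_{n+1},\dots,R_{n+k+1}$, with continuous coefficients independent of $n$. Thus (\ref{eq}) may be differentiated termwise in $t$ any number of times. Now apply the chain rule to each coefficient of $R$. \qed
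\end{proof}

\section{The $N$-breather solution}

Let $U_0$ be the matrix $U$ for $\psi=1$, and let $s=\sqrt{1+\lambda^2}\sim\lambda$ at infinity. The resolvent of this background is $iU_0/s$. Define numbers $c_n$ and polynomials $w_n$ by
\[
\frac1s=\sum_{n\ge0}c_n\lambda^{-n-1},\qquad
w_n(\lambda)=\Big(\frac{\lambda^n}{s}\Big)_+=\sum_{k=0}^{n-1}c_k\lambda^{n-1-k}.
\]
Here $c_{2k}=(-4)^{-k}\binom{2k}{k}$ and $c_{2k+1}=0$.

Choose distinct eigenvalues $\lambda_j$ in the upper half-plane, with multiplicities $m_j$ adding up to $N\ge1$. Choose vector polynomials $u_j(\lambda)$ such that $u_j(\lambda_j)$ is nonzero and is not an eigenvector of $U_0(\lambda_j)$. They fix the positions of the components. The coefficients of the equation enter only through the series
\begin{equation}\label{crit}
\phi=\sum_{n\ge1}\binom{2n}{n}\alpha_{2n},\qquad
w^{(k)}(\lambda_j):=\sum_{n\ge2}\omega_nw_n^{(k)}(\lambda_j),\quad 0\le k<m_j.
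\end{equation}
With $w$ any polynomial having these derivatives, put
\begin{equation}\label{fg}
\begin{pmatrix}f_j\\g_j\end{pmatrix}=e^{(t+w(\lambda)x)U_0}u_j(\lambda),\qquad
e^{\zeta U_0}=I\cos s\zeta+U_0\frac{\sin s\zeta}{s}.
\end{equation}
These functions are entire in $\lambda$. The $N$-breather is
\begin{equation}\label{NB}
\psi(x,t)=\Big\{1-2i\,\frac{D_1(x,t)}{D(x,t)}\Big\}e^{i\phi x}.
\end{equation}
Here $D$ is the $2N\times2N$ determinant with rows
\begin{gather*}
\partial_\lambda^k\big(f_j,\lambda f_j,\dots,\lambda^{N-1}f_j,\ g_j,\lambda g_j,\dots,\lambda^{N-1}g_j\big),\\
\big[\partial_\lambda^k\big(g_j,\lambda g_j,\dots,\lambda^{N-1}g_j,\ -f_j,-\lambda f_j,\dots,-\lambda^{N-1}f_j\big)\big]^*,
\end{gather*}
evaluated at $\lambda_j$ for $0\le k<m_j$. To obtain $D_1$, replace the last entries of these rows by $\partial_\lambda^k(\lambda^Nf_j)$ and $[\partial_\lambda^k(\lambda^Ng_j)]^*$. The profile $\psi(0,t)$ does not involve the $\alpha_n$, so it is defined even when (\ref{crit}) diverges.

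\begin{theorem}\label{t1}
Let $\alpha_n$ be any real sequence. If all the series (\ref{crit}) converge, then $D$ never vanishes and (\ref{NB}) is a real-analytic solution of (\ref{eq}) on the whole plane. If one of them diverges, then the series in (\ref{eq}), evaluated on $\psi(0,t)$, diverges at some point of every interval. In that case no solution has this profile.
\end{theorem}

\begin{proof}
\emph{The Darboux matrix.} Call $\left(\begin{smallmatrix}\mu&\nu\\-\nu^*&\mu^*\end{smallmatrix}\right)$ a quaternion. A nonzero polynomial of degree $d$ with quaternion coefficients has as determinant a real polynomial of degree exactly $2d$.

Let $p=(\vartheta,\zeta)\in\mathbb R\times\mathbb C^N$, where $\zeta$ consists of one Taylor polynomial $\zeta_j$ of degree less than $m_j$ at each $\lambda_j$. Put
\[
y_j=e^{i\vartheta\sigma_3/2}e^{\zeta_jU_0}u_j,\qquad
U_\vartheta=e^{i\vartheta\sigma_3/2}U_0e^{-i\vartheta\sigma_3/2}.
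\]
Consider quaternionic polynomials $Z$ satisfying
\begin{equation}\label{ker}
Zy_j=O\big((\lambda-\lambda_j)^{m_j}\big)\quad\text{for all }j.
\end{equation}
Multiplication by $\adj Z$ shows that $\det Z$ is divisible by
\[
\Delta=\prod_j(\lambda-\lambda_j)^{m_j}(\lambda-\lambda_j^*)^{m_j}.
\]
Hence $\deg Z<N$ forces $Z=0$. For a monic polynomial of degree $N$, conditions (\ref{ker}) are $4N$ real linear equations in $4N$ real unknowns. They therefore have a unique solution $T$, real-analytic in $p$, and $\det T=\Delta$.

The matrix $T(\lambda_j)$ has rank one. If it vanished, the quotient of $T$ by $(\lambda-\lambda_j)(\lambda-\lambda_j^*)$ would be a polynomial of degree $N-2$ satisfying (\ref{ker}) with $m_j$ lowered by one. The same determinant count excludes this.

For real $\lambda$, $T$ is a multiple of a unitary matrix. Hence
\[
R=T\,(iU_\vartheta/s)\,T^{-1}
\]
is a datum. Its entry $\Psi(p)=-ib_1$ equals $e^{i\vartheta}(1+2i\nu)$, where $\nu$ is the coefficient of $\lambda^{N-1}$ in $T_{12}$ at $\vartheta=0$. The first component of (\ref{ker}) and the conjugate of the second form a complex linear system for the first row of $T$, with determinant $D$. Thus $D\ne0$, and $\nu=-D_1/D$ by Cramer's rule.

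\emph{The flows.} For $n\ge0$, let $\ell_n\in\mathbb R\times\mathbb C^N$ consist of $-2c_n$ and the Taylor polynomials of $w_n$. Write $\partial_n$ for differentiation along $\ell_n$. Then $\partial_ny_j=V_ny_j+O((\lambda-\lambda_j)^{m_j})$, where
\[
V_n=w_nU_\vartheta-ic_n\sigma_3=(\lambda^nU_\vartheta/s)_+.
\]
So $\partial_nT+TV_n$ satisfies (\ref{ker}). Its remainder on right division by $T$ also does, and must vanish. Thus $\partial_nT+TV_n=WT$ for a polynomial $W$. Expansion at infinity gives $W=-i(\lambda^nR)_+$. Since $\partial_nU_\vartheta=[V_n,U_\vartheta]$, we obtain $\partial_nR=[W,R]=Y_n(R)$.

Now $\ell_1=(0,1)$. The case $n=1$ therefore shows that $R$ is the resolvent of $t\mapsto\Psi(p+t\ell_1)$, and the general case gives
\begin{equation}\label{key}
d\Psi(p)\,\ell_n=-2b_{n+1}(p).
\end{equation}
The series (\ref{crit}) converge exactly when $\ell=\sum\omega_n\ell_n$ does. In that case (\ref{NB}) is $\Psi(t\ell_1+x\ell)$, which is a solution by (\ref{key}).

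\emph{Necessity.} Write $R=L/(s\Delta)$, where $L=iTU_\vartheta\adj T$ has Hermitian coefficients and degree $2N+1$. The matrix $L$ vanishes for no $\lambda$. This is clear where $\Delta\neq0$. At $\lambda_j$, the range of $\adj T$ and the kernel of $T$ are both spanned by $y_j(\lambda_j)$, which is not an eigenvector of $U_\vartheta$. So $L(\lambda_j)\ne0$, and $L(\lambda_j^*)=L(\lambda_j)^\dagger\ne0$.

Suppose that $\sum_{n=0}^d\theta_nb_{n+1}=0$ on a $t$-interval, where $\theta=\sum\theta_n\lambda^n$ is a real polynomial of degree $d$. Then $P=(\theta R)_+$ satisfies
\[
P_t-[U,P]=-i\Big[\sigma_3,\sum\theta_nR_{n+1}\Big]=0.
\]
Hence $h=\frac12\tr(PR)$ is independent of $t$. The traceless series $Z=P-hR$ satisfies $Z_t=[U,Z]$ and $\tr(ZR)=0$. A leading coefficient of $Z$ would be traceless, commute with $\sigma_3$ and be orthogonal to it. So $Z=0$, and $P=hL/(s\Delta)$. The entries of $L$ are coprime, so B\'ezout's identity shows that $h/(s\Delta)$ is a polynomial. Therefore $d\ge2N+1$.

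Thus $b_1,\dots,b_{2N+1}$ are linearly independent over $\mathbb R$ on every interval. By (\ref{key}), the linear map sending $\ell$ to the function $t\mapsto d\Psi(t\ell_1)\ell$ has rank $2N+1$, which is the real dimension of $\mathbb R\times\mathbb C^N$. It is therefore injective, and remains so after restriction to suitable finitely many points of the interval. Convergence of $\sum\omega_nb_{n+1}$ at those points forces convergence of $\sum\omega_n\ell_n$. \qed
\end{proof}

Since $|w_n(\lambda)|\le n\max(1,|\lambda|)^{n-1}$, the series (\ref{crit}) converge whenever $\rho>\max(1,\max_j|\lambda_j|)$.

\section{Breather parameters and rogue waves of any order}

For $N=2$, two simple eigenvalues give the 2-breather family of \cite{CA}. Taking $\lambda_2=i$ gives its semirational limit, and a double eigenvalue gives the degenerate limit. The modulation parameter of a component is $\kappa=2s$.

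\begin{corollary}
For every $N$, we have $w=v+\lambda B$ term by term, where
\begin{align*}
B&=\sum_{n\ge1}\binom{2n}{n}\,n\;{}_2F_1(1-n,1;\tfrac32;\tfrac14\kappa^2)\,\alpha_{2n},\\
v&=\sum_{n\ge1}\binom{2n}{n}(2n+1)\;{}_2F_1(-n,1;\tfrac32;\tfrac14\kappa^2)\,\alpha_{2n+1}.
\end{align*}
Each component thus carries the same functions of its own $\kappa$ as a single breather, which answers the question of \cite{CA}.
\end{corollary}

\begin{proof}
Put $Q_n=\sum_{k=0}^n\binom{2k}{k}(4-\kappa^2)^{n-k}$. Since $-4\lambda^2=4-\kappa^2$, we have $\omega_{2n+1}w_{2n+1}=\alpha_{2n+1}Q_n$ and $\omega_{2n}w_{2n}=2\lambda\alpha_{2n}Q_{n-1}$. Moreover,
\[
\sum_nQ_nz^n=\frac{(1-4z)^{-1/2}}{1-4z+\kappa^2z}=\sum_k(-\kappa^2z)^k(1-4z)^{-k-3/2}.
\]
Comparing coefficients gives $Q_n=(2n+1)\binom{2n}{n}\,{}_2F_1(-n,1;\frac32;\frac14\kappa^2)$. Finally, $2(2n-1)\binom{2n-2}{n-1}=n\binom{2n}{n}$. \qed
\end{proof}

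The rogue waves of order $N$, merged or split, have the single eigenvalue $i$ with multiplicity $N$. For example, $N=1$ and $u_1=(1,1)^{\mathsf T}$ give
\[
\psi=\Big\{\frac{4(1+2iBx)}{1+4(t+vx)^2+4B^2x^2}-1\Big\}e^{i\phi x},
\]
with $B$ and $v$ taken at $\kappa=0$. For rogue waves the criterion becomes elementary.

\begin{corollary}
Equation (\ref{eq}) admits the rogue waves of order $N$ if and only if both series
\[
\sum_n4^nn^{N-1/2}\alpha_{2n},\qquad \sum_n4^nn^{N-1/2}\alpha_{2n+1}
\]
converge.
\end{corollary}

\begin{proof}
The sequences $c_n$ and $w_n^{(k)}(i)/k!$ have generating functions
\[
(1+z^2)^{-1/2},\qquad z^{k+1}(1-iz)^{-k-1}(1+z^2)^{-1/2}.
\]
For $k<N$, these and the generating functions of the conjugate sequences are $2N+1$ independent functions. Each is $(1+z^2)^{-N-1/2}$ times a polynomial of degree at most $2N$. Another basis of their span therefore consists of $(1+z^2)^{-k-1/2}$ for $0\le k\le N$ and $z(1+z^2)^{-k-1/2}$ for $1\le k\le N$.

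The coefficient of $z^{2n}$ in $(1+z^2)^{-k-1/2}$ is
\[
(-1)^nn^{k-1/2}\{C_k+C_k'n^{-1}+O(n^{-2})\},\qquad C_k>0.
\]
The factor in braces and its reciprocal have bounded variation. By (\ref{om}) and Abel's test, convergence of (\ref{crit}) is equivalent to that of $\sum4^nn^{k-1/2}\alpha_{2n}$ and $\sum4^nn^{k-1/2}\alpha_{2n+1}$ for the respective ranges of $k$. The same test shows that $k=N$ implies the other cases. \qed
\end{proof}

The equation with $\alpha_n=2^{-n}n^{-N-1}$ thus has rogue waves of orders $1,\dots,N$ and of no higher order. In particular, the second-order rogue wave can fail to exist while the Peregrine solution survives.

\section{The general regular solution}

Let $0<\rho\le\infty$. We call a solution \emph{regular} if every point has a neighbourhood in which
\begin{equation}\label{reg}
|K_n|\le C(2r)^n\quad\text{for all $n$, with some }r<\rho.
\end{equation}
This is what we mean by a spectrum strictly inside the disc of convergence. If $|\alpha_n|^{1/n}$ has a finite positive limit, regularity says exactly that the terms of (\ref{eq}) decrease locally at a geometric rate. In that case every solution obeys the bound in (\ref{reg}) for all $r>\rho$, so only a borderline is excluded.

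Let $\mathcal W_r$ be the Banach algebra of matrix Laurent series $A=\sum A_k\lambda^k$ with norm $\|A\|_r=\sum\|A_k\|r^k$. Put $A^\sharp=\sum A_k^\dagger\lambda^k$. The following factorisation is classical, and its global solvability goes back to Zhou \cite{Zhou} and Brander \cite{Bra}. We prove it in the form needed here.

\begin{lemma}\label{l2}
Let $R\in\mathcal W_r$ be a datum, and let $\theta,\eta$ be real scalar power series in $\mathcal W_r$. There is a unique $X=I+X_1\lambda^{-1}+\dots\in\mathcal W_r$ for which
\begin{equation}\label{fac}
E=Xe^{-i\theta R}\quad\text{has no negative powers of }\lambda.
\end{equation}
We have $\det X=\det E=1$. The series $S_\theta R=XRX^{-1}=ERE^{-1}$ is a datum depending analytically on $(\theta,R)$, and $S_\eta S_\theta=S_{\eta+\theta}$. With $Y_\eta=\sum\eta_nY_n$,
\begin{equation}\label{der}
\frac{d}{d\epsilon}S_{\theta+\epsilon\eta}R\,\Big|_{\epsilon=0}=Y_\eta(S_\theta R)=dS_\theta(R)\,Y_\eta(R).
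\end{equation}
\end{lemma}

\begin{proof}
The loop $G=e^{-i\theta R}$ satisfies $\det G=1$ and $GG^\sharp=I$. Consider $\xi\mapsto(\xi G)_-$ on row vectors with only negative powers. A Toeplitz operator with invertible symbol in $\mathcal W_r$ is Fredholm, and its index is zero if the determinant of the symbol has winding number zero \cite{GF}.

If $\xi$ is in the kernel, then $\xi\xi^\sharp=(\xi G)(\xi G)^\sharp$ has only negative powers on the left and none on the right. Both sides vanish, and the leading coefficient shows that $\xi=0$. The operator is thus invertible, which gives $X$. It stays invertible for all nearby $(\theta,R)$ in the ambient Banach space, which gives analyticity.

The same separation of powers gives $\det X=\det E=1$ and $XX^\sharp=EE^\sharp=I$. So $S_\theta R$ is a datum. If $E'=X'e^{-i\eta S_\theta R}$, then $E'E=X'Xe^{-i(\theta+\eta)R}$, which proves the group law.

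Differentiating (\ref{fac}) in the direction $\eta$ gives $\dot EE^{-1}=\dot XX^{-1}-i\eta S_\theta R$. Hence $\dot XX^{-1}=i(\eta S_\theta R)_-$, which yields the first equality in (\ref{der}). The second follows from the group law. \qed
\end{proof}

\begin{theorem}\label{t2}
Let $R^0\in\mathcal W_r$ be a datum, with $r<\rho$. Solve (\ref{fac}) for $R=R^0$ and $\theta=\lambda t+\omega(\lambda)x$. Then
\begin{equation}\label{gen}
\psi(x,t)=-i(R^0_1)_{12}+2i(X_1)_{12}
\end{equation}
is a real-analytic regular solution on the whole plane. Every regular solution on a rectangle containing the origin is given by (\ref{gen}) for exactly one $R^0$, namely its resolvent at the origin. In particular, it extends globally and is determined by $\psi(0,t)$.
\end{theorem}

\begin{proof}
By (\ref{der}), $S_\theta R^0$ satisfies (\ref{lax}). It is locally bounded in $\mathcal W_r$, and its entry $-ib_1$ is (\ref{gen}). This proves the first statement.

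Conversely, suppose that (\ref{reg}) holds for $x$ near $x_0$ and $t$ in a compact interval $J$. If $\psi(x_0,\cdot)\not\equiv0$ on $J$, Lemma~\ref{l1}(a) gives $\|R_n\|\le Cr^n$, uniformly for $x$ near $x_0$. Otherwise take $r<r'<\rho$. The series $b=\sum b_n\lambda^{-n}$ is continuous in $\mathcal W_{r'}$ and vanishes at $x_0$. Hence $R_{11}=(1-bb^\sharp)^{1/2}$ is bounded in $\mathcal W_{r'}$ nearby.

On any compact subrectangle we therefore have $\|R_n\|\le Cr_1^n$ with some $r_1<\rho$. For $r_1<r_2<\rho$, the resolvent and the right sides of (\ref{lax}) are continuous in $\mathcal W_{r_2}$. By Lemma~\ref{l1}(b), $R$ is continuously differentiable in that space and satisfies (\ref{lax}). By (\ref{der}), both partial derivatives of $S_{-\lambda t-\omega x}R(x,t)$ vanish. Thus $R(x,t)=S_{\lambda t+\omega x}R(0,0)$. \qed
\end{proof}

Formula (\ref{gen}) contains an arbitrary analytic function, since every series $b$ in negative powers with $\|b\|_r<1$ defines a datum in $\mathcal W_r$.

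\section{The limit of infinitely many breathers}

Limits of multisolitons are a known source of nondecaying solutions of the KdV equation \cite{Mar}. For (\ref{eq}), limits of breathers account for every regular solution, whatever its behaviour at infinity.

\begin{theorem}\label{t3}
Let $1<\rho\le\infty$, and let $\psi$ be a regular solution. There are $N$-breather solutions $\psi_N$ of the same equation, with simple eigenvalues, and a number $q<1$, such that $\psi_N-\psi=O(q^N)$ on every compact set.
\end{theorem}

\begin{proof}
Let $R^0\in\mathcal W_{r_0}$ be the datum of $\psi$, and take $\max(1,r_0)<r_1<r<\rho$. Both $R^0$ and $iU_0/s$ are holomorphic in $z=1/\lambda$ for $|z|\le1/r_1$. For either datum $R$, solve Kato's transport equation
\[
\Phi_z=\tfrac12R_zR\,\Phi,\qquad\Phi(0)=I.
\]
Since $R_zR=-RR_z$, we have $R=\Phi\sigma_3\Phi^{-1}$, and $\Phi\in SU(2)$ for real $z$. The quotient of the two solutions is a series $H=I+O(z)$ with quaternion coefficients, such that
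\[
R^0=H(iU_0/s)H^{-1},\qquad\det H=1.
\]
Let $H_N$ be its Taylor polynomial of degree $N$. Then $\|H-H_N\|_r=O(q^N)$ with $q=r_1/r$, and $T_N=\lambda^NH_N$ is a monic quaternionic polynomial.

We may assume that $\det T_N$ has simple zeros and that $T_NU_0\adj T_N$ vanishes for no $\lambda$. Indeed, these conditions fail only on a real algebraic set of coefficients. That set is proper, because the Darboux matrices with simple eigenvalues in Theorem~\ref{t1} lie outside it. An arbitrarily small perturbation of $H_N$ thus suffices.

Since $\det T_N\ge0$ on the real line, its zeros are nonreal. For large $N$ they lie in $|\lambda|<r$, because $\|\det H_N-1\|_r\to0$. Let $\lambda_j$ be those in the upper half-plane, and let $u_j$ span $\ker T_N(\lambda_j)$. The second assumption says that $u_j$ is not an eigenvector of $U_0(\lambda_j)$.

These choices define an $N$-breather $\psi_N$ whose Darboux matrix at the origin is $T_N$. Its resolvent $L/(s\Delta)$ is holomorphic for $|\lambda|\ge r$, so $\psi_N$ is regular. Its datum is $H_N(iU_0/s)H_N^{-1}=R^0+O(q^N)$ in $\mathcal W_r$. Theorem~\ref{t2} and the analyticity in Lemma~\ref{l2} complete the proof. \qed
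\end{proof}

If the coefficients decay no faster than geometrically, the equation excludes many familiar initial conditions. The next statement does not assume regularity.

\begin{corollary}
Let $\liminf|\alpha_n|^{1/n}>0$. Then every solution is real-analytic in $t$. Every periodic profile of a solution is finite-gap, in the sense that finitely many of the $K_n$ are linearly dependent. No solution has the profile $1+\epsilon\cos\kappa t$ with real nonzero $\epsilon$ and $\kappa$.
\end{corollary}

\begin{proof}
Fix $x$. Convergence of (\ref{eq}) and Lemma~\ref{l1}(a) give $\|R_n\|\le Cr_1^n$ on compact intervals, for some fixed $r_1$. As in Theorem~\ref{t2}, $R(t)=S_{\lambda t}R(0)$ in $\mathcal W_r$ for every $r>r_1$. So the profile is analytic, and the factor $E(t)$ is entire in $\lambda$.

If $t_0>0$ is a period, then $E(t_0)$ commutes with $R(0)$. Its traceless part is therefore $hR(0)$, with $h$ holomorphic in $|\lambda|>r_1$. For large real $\lambda$ we have $h=-i\sin\lambda t_0+o(1)$, so $h\not\equiv0$. Fix $r>r_1$, and let $\Pi$ be a Weierstrass product over the zeros of $h$ in $|\lambda|>r$. In that region $h=\Pi\lambda^ke^{g}$, with $k$ an integer and $g$ holomorphic.

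Put $\tilde h=\lambda^ke^{g_-}$. Then $\tilde hR(0)=hR(0)/(\Pi e^{g_+})$ is entire, and so is its conjugate $\tilde hR(t)$ by $E(t)$. In particular $k\ge0$. The vanishing coefficient of $\lambda^{-1}$ in $\tilde hR(t)$ gives a nontrivial relation among $b_1,\dots,b_{k+1}$.

For real $\psi$, induction using (\ref{rec}) and $R^2=I$ shows that the $K_n$ are real, $a_{2n+1}=0$ and $K_{2n+1}=\partial_tK_{2n}$. The term of highest degree in $K_{2n}$ is $\binom{2n}{n}\psi^{2n+1}$. For $\psi=1+\epsilon\cos\kappa t$, the function $K_{2n}$ is thus a cosine polynomial of exact degree $2n+1$, and $K_{2n+1}$ is a sine polynomial of the same degree. These functions are linearly independent. \qed
\end{proof}

\section{Factorial coefficients and the rogue wave of infinite order}

When $\rho=0$, the phase $\omega(\lambda)x$ has no meaning and (\ref{gen}) cannot be used. Nevertheless, (\ref{eq}) may still have solutions. For $\tau>0$, let $\mathcal B_\tau$ be the set of data with
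\[
\|R_n\|\le\tau^n/n!\quad\text{for all }n.
\]
Note that $\|R_1\|=|\psi|$.

\begin{theorem}\label{t4}
(a) Let $\gamma=\liminf(|\alpha_n|/n!)^{1/n}$. If $0<\gamma<\infty$, the resolvent of every solution, on any rectangle, lies in $\mathcal B_{1/(2\gamma)}$ at every point. In particular,
\begin{equation}\label{amp}
|\psi(x,t)|\le\frac1{2\gamma}.
\end{equation}
If $\gamma=\infty$, the only solution is $\psi=0$.

(b) Suppose that $\sum|\alpha_n|(2\tau)^n/(n+1)!<\infty$. For every $R^0\in\mathcal B_\tau$ there is a solution on the whole plane whose resolvent stays in $\mathcal B_\tau$ and equals $R^0$ at the origin. It is the only such solution on any rectangle containing the origin.

(c) The data in $\mathcal B_\tau$ with $|\psi|=\tau$ are exactly
\begin{equation}\label{ext}
R=\sigma_3\cos(\tau/\lambda)+\sigma\sin(\tau/\lambda),
\end{equation}
where $\sigma$ is Hermitian and off-diagonal, with $\sigma^2=I$.
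\end{theorem}

\begin{proof}
We use Bernstein's theorem \cite[Chs.~6 and 11]{Boas}. Let $f$ be entire of exponential type at most $\tau$, and real with $|f|\le1$ on the real line. Then $|f(z)|\le e^{\tau|\mathrm{Im}\,z|}$ and $|f^{(n)}(0)|\le\tau^n$, and $f'(0)=\tau$ only for $f=\sin\tau z$.

Suppose that a datum is entire in $z=1/\lambda$, of type at most $\tau$. For real $z$ it is a Hermitian involution. So Bernstein's theorem applies to $\frac12\tr(\sigma R)$ for every traceless Hermitian involution $\sigma$. Maximising over $\sigma$ gives
\begin{equation}\label{type}
R\in\mathcal B_\tau\iff R\text{ is entire in $z$, of exponential type at most }\tau.
\end{equation}

(a) Take $0<\gamma'<\gamma$. The terms of (\ref{eq}) are locally bounded uniformly in $n$, so $|b_{n+1}|\le C(2\gamma')^{-n}/n!$ on compact intervals. By Lemma~\ref{l1}(a), $R$ has type at most $1/(2\gamma')$. Apply (\ref{type}) and let $\gamma'\to\gamma$.

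(b) We work in $\mathcal W_1$, where $\mathcal B_\tau$ is closed. Let $R\in\mathcal B_\tau$, and let $\theta$ be a real polynomial. The factors $E$ and $E^{-1}$ are bounded and holomorphic in $|\lambda|<1$. Hence $ERE^{-1}$ continues $S_\theta R$ to all $\lambda\ne0$, with $\|S_\theta R(\lambda)\|\le C\|R(\lambda)\|$ near $\lambda=0$. By (\ref{type}), $S_\theta$ preserves $\mathcal B_\tau$. The constant $C$ depends on $\theta$, but the bounds defining $\mathcal B_\tau$ do not.

On $\mathcal B_\tau$ we have $\|R\|_1\le e^\tau$ and $\|(\lambda^nR)_-\|_1\le e^\tau\tau^{n+1}/(n+1)!$. Thus
\begin{equation}\label{Yb}
\|Y_n(R)\|_1\le d_n:=\frac{2e^{2\tau}\tau^{n+1}}{(n+1)!},\qquad\sum|\omega_n|d_n<\infty.
\end{equation}
Let $\omega^{[M]}$ be the truncation of $\omega$ at degree $M$, and put $R^{[M]}=S_{\lambda t+\omega^{[M]}x}R^0$. By (\ref{der}) and (\ref{Yb}),
\[
\|R^{[M]}-R^{[M-1]}\|_1\le|x|\,|\omega_M|\,d_M.
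\]
So $R^{[M]}$ converges locally uniformly to some $R(x,t)\in\mathcal B_\tau$. Its derivatives $Y_1(R^{[M]})$ and $\sum_{n\le M}\omega_nY_n(R^{[M]})$ also converge locally uniformly, by (\ref{Yb}). The limit satisfies (\ref{lax}) and gives a solution.

For uniqueness we compare with the commuting truncated flows, in the spirit of \cite{KV}. Let $R$ be the resolvent of any solution as in (b). Dominated convergence and Lemma~\ref{l1}(b) show that it satisfies (\ref{lax}) in $\mathcal W_1$. Fix $x_1$, and put $\tilde R(x)=S_{(x_1-x)\omega^{[M]}}R(x,0)$. By (\ref{der}),
\[
\tilde R_x=\sum_{n>M}\omega_nY_n(\tilde R).
\]
Integration from $0$ to $x_1$ gives
\[
\|R(x_1,0)-S_{x_1\omega^{[M]}}R^0\|_1\le|x_1|\sum_{n>M}|\omega_n|d_n\longrightarrow0.
\]
This determines $R(x_1,0)$, and hence $R(x_1,t)=S_{\lambda t}R(x_1,0)$.

(c) The datum (\ref{ext}) lies in $\mathcal B_\tau$ and has $\|R_1\|=\tau$. Conversely, let $\|R_1\|=\tau$ and put $\sigma=R_1/\tau$, which is off-diagonal because $R^2=I$. The equality case of Bernstein's theorem gives $\frac12\tr(\sigma R)=\sin\tau z$.

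The squares of the two components of $R$ orthogonal to $\sigma$ then add up to $\cos^2\tau z$. These components are real on the real line, so each vanishes at the zeros of $\cos\tau z$. Each is also bounded by $e^{\tau|\mathrm{Im}\,z|}$, so its quotient by $\cos\tau z$ is bounded and entire. The quotients are constant, and $R=\sigma_3$ at $z=0$ gives (\ref{ext}). \qed
\end{proof}

Suppose that $(|\alpha_n|/n!)^{1/n}$ tends to $\gamma\in[0,\infty]$. Part (b) then applies to (\ref{ext}) for every $\tau<1/(2\gamma)$. The supremum of the amplitudes of all solutions is therefore exactly $1/(2\gamma)$, and nonzero solutions exist if and only if $\gamma<\infty$.

For $\alpha_n=\gamma^n(n-1)!$, part (b) applies at $\tau=1/(2\gamma)$ itself, and the classification is complete. Every local solution extends to the plane, the solutions correspond one-to-one to $\mathcal B_{1/(2\gamma)}$, and the bound (\ref{amp}) is attained.

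The extremal profile is a known function. By \cite[Eq.~(1.47)]{BLaM}, the normalised matrix eigenfunction of a general rogue wave of infinite order, at the origin, is $e^{-2i\beta\sigma'/\lambda}e^{2i\beta\sigma_3/\lambda}$. Here $\beta>0$, and $\sigma'$ is a traceless Hermitian involution, which is off-diagonal for the fundamental wave of \cite{Sul,BLiM}. Conjugating $\sigma_3$ by this matrix gives (\ref{ext}) with $\tau=4\beta$. A solution attaining (\ref{amp}) therefore has, at that value of $x$, precisely the focal profile of the rogue wave of infinite order, up to translation and a constant phase.

The lower limit in (a) cannot be replaced by an upper limit. If all $\alpha_{2n}$ vanish, every constant is a solution, however large the odd coefficients are.

\section*{Conclusions}

We have extended the 2-breather solution of the class I equation to any number of components with any multiplicities, and determined exactly which coefficient sequences admit each of these solutions. A single factorisation formula gives all regular solutions, and for $\rho>1$ they are limits of $N$-breathers. Solutions persist when the dispersion series diverges, up to factorial growth of the coefficients. At that rate the equation imposes a sharp maximum amplitude, with the rogue wave of infinite order as its extremal profile.

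We have not classified the non-regular solutions for $\rho>0$, or all solutions for growth rates strictly between geometric and factorial. Theorem~\ref{t1} and Theorem~\ref{t4}(b) remain valid in those cases.

\end{document}
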